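# Model structures on enriched diagram categories without the Reedy condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angeltveit proved that the functors from a $\mathcal C$-Reedy category to an arbitrary $\mathcal C$-model category form a $\mathcal C$-model category. We show that for differential graded enrichments the Reedy hypothesis can be deleted. Every small dg category with cofibrant hom objects will do, and no smallness or accessibility is required of the target. We also determine when the usual projective and injective structures exist for all targets. For a split finite-dimensional algebra this happens exactly when the global dimension is finite. For an ordinary category it happens exactly when the category is equivalent to a direct, respectively inverse, category.

## 1. Introduction

As in [An], model categories are complete and cocomplete and have functorial factorizations. They are also locally small. Let $\mathcal C$ be a closed symmetric monoidal model category. A *$\mathcal C$-model category* is a model category that is enriched, tensored and cotensored over $\mathcal C$ and satisfies the pushout-product axiom.

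We write $\mathcal M^{\mathcal A}$ for the category of enriched functors $\mathcal A\to\mathcal M$. Its *projective* model structure, if it exists, has objectwise weak equivalences and fibrations. Its *injective* model structure has objectwise weak equivalences and cofibrations.

### Previous results

The known constructions of a model structure on $\mathcal M^{\mathcal A}$ with objectwise weak equivalences restrict either $\mathcal A$ or $\mathcal M$.

*Restricting the shape.* Extending Kan's theorem, Angeltveit [An, Theorems 4.6 and 4.7] proved that $\mathcal M^{\mathcal A}$ is a $\mathcal C$-model category for every $\mathcal C$-Reedy category $\mathcal A$ and every $\mathcal C$-model category $\mathcal M$. Shulman [Sh] extended this to a larger class of enriched Reedy categories, built by iterated bigluing. Following Berger and Moerdijk [BM], he also allows nontrivial strata, but then model structures for diagrams on the strata are needed as input.

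Dalezios and Šťovíček [DS] lift abelian model structures along linear Reedy categories, and show that the finite ones correspond to quasi-hereditary algebras. Di, Li and Liang [DLL] treat generalized linear Reedy categories.

*Restricting the target.* For ordinary diagrams, the projective structure exists when $\mathcal M$ is cofibrantly generated [Hi, Theorem 11.6.1]. Moser [Mo], building on [HKRS, GKR], obtains both the projective and the injective structure for all enriched shapes with cofibrant hom objects. She assumes that $\mathcal C$ and $\mathcal M$ are locally presentable in the enriched sense and that the model structure of $\mathcal M$ is accessible. Christensen and Hovey [CH] need no presentability, but their result of this kind starts from the particular model structure whose weak equivalences are the chain homotopy equivalences.

With no restriction on either side, weaker substitutes for a model structure are known, such as model approximations [CS] and Thomason model categories [We].

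### New results

Give the category $\mathrm{Ch}(R)$ of unbounded complexes over a commutative ring $R$ its projective model structure. Call $\mathcal C$ a *dg base* if it is equipped with a strong symmetric monoidal left Quillen functor $\mathrm{Ch}(\mathbb Z)\to\mathcal C$. Examples are $\mathrm{Ch}(R)$ and dg modules over a commutative dg ring.

Over a dg base, every $\mathcal C$-model category is a $\mathrm{Ch}(\mathbb Z)$-model category, or *dg model category*. We write $\operatorname{Hom}(X,Y)$ for its hom complexes. A *map* is a $0$-cycle in such a complex. We use three further terms.

- A map $j\colon X\to Y$ is *graded-split* if $rj=1$ for some $r\in\operatorname{Hom}(Y,X)_0$, not necessarily a cycle.
- An object $K$ is *trivially cofibrant* if $0\to K$ is a trivial cofibration.
- A map $p$ is an *s-fibration* if $\operatorname{Hom}(K,p)$ is a surjective quasi-isomorphism for every trivially cofibrant $K$.

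By the pushout-product axiom, every fibration is an s-fibration.

**Theorem A.** *Let $\mathcal C$ be a dg base, $\mathcal M$ any $\mathcal C$-model category, and $\mathcal A$ any small $\mathcal C$-category with cofibrant hom objects. Then $\mathcal M^{\mathcal A}$ is a dg model category whose weak equivalences are the objectwise weak equivalences and whose fibrations are the objectwise s-fibrations. Moreover:*

1. *If all cofibrations of $\mathcal C$ are graded-split, as for $\mathcal C=\mathrm{Ch}(R)$, this is a $\mathcal C$-model structure.*
2. *It is the projective structure associated with a model structure $\mathcal M^s$ on $\mathcal M$ that does not depend on $\mathcal A$. The structure $\mathcal M^s$ has the same weak equivalences and cofibrant objects as $\mathcal M$. Its cofibrations are the graded-split cofibrations of $\mathcal M$.*
3. *Every $\mathcal C$-Reedy category in the sense of [An] satisfies the hypothesis on $\mathcal A$. For such $\mathcal A$, the identity is a left Quillen equivalence from this structure to the Reedy structure.*

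In particular, the usual projective structure exists whenever all cofibrations of $\mathcal M$ are graded-split. The next theorem shows that in general one cannot avoid changing the fibrations. For finite linear shapes it says exactly when one can.

Let $k$ be a field. A finite-dimensional $k$-algebra $A$ is *split* if $A/\operatorname{rad}A$ is a product of matrix algebras over $k$. This is automatic when $k$ is algebraically closed. Regard $A$ as a linear category with one object, so that $\mathcal M^A$ consists of objects with a left $A$-action. A linear category with finitely many objects has the same diagrams as the algebra $\bigoplus_{a,b}\mathcal A(a,b)$. A *$k$-linear model category* is a model category whose underlying category is $k$-linear.

**Theorem B.** *For a split finite-dimensional $k$-algebra $A$, the following are equivalent.*

1. *$A$ has finite global dimension.*
2. *For every $k$-linear model category $\mathcal M$, both the projective and the injective structure on $\mathcal M^A$ exist.*
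3. *The projective structure on $\mathcal M^A$ exists for every $\mathrm{Ch}(k)$-model category $\mathcal M$.*
4. *The injective structure on $\mathcal M^A$ exists for every $\mathrm{Ch}(k)$-model category $\mathcal M$.*

*For any finite-dimensional $A$ of infinite global dimension, split or not, there is a $\mathrm{Ch}(k)$-model category $\mathcal M$ such that $\mathcal M^A$ has neither structure.*

Condition (1) holds for algebras that are not quasi-hereditary and have no Reedy structure, even up to Morita equivalence (Example 4.3).

Now take $A=kG$, where $G$ is a nontrivial finite group and $\operatorname{char}k$ divides $|G|$. We get a model category whose $G$-objects have neither a projective nor an injective model structure. None of the existence theorems quoted above applies to it, but Theorem A does.

For ordinary categories, the same construction shows that the classical sufficient condition is necessary. Recall that a category is *direct* (respectively *inverse*) if it has an ordinal-valued degree function that every nonidentity map raises (respectively lowers).

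**Theorem C.** *Let $\mathcal I$ be a small category. The projective (respectively injective) structure on $\mathcal M^{\mathcal I}$ exists for every model category $\mathcal M$ if and only if $\mathcal I$ is equivalent to a direct (respectively inverse) category.*

Theorem A does not cover enrichment in simplicial sets or spaces. I do not know whether the Reedy hypothesis can be dropped there.

## 2. Graded-split maps

Let $\mathcal N$ be a dg category that is tensored and cotensored over $\mathrm{Ch}(\mathbb Z)$ and has all small limits and colimits. Then $\operatorname{Hom}(T,-)$ preserves limits, and $\operatorname{Hom}(-,T)$ turns colimits into limits.

Let $S^n$ be $\mathbb Z$ in degree $n$, and let $D^n$ be the contractible complex with $\mathbb Z$ in degrees $n$ and $n-1$. Let $\iota\colon S^0\to D^1$ be the inclusion. Put $\Sigma^nX=S^n\otimes X$. For $f\colon X\to Y$, the map $Y\to\operatorname{Cone}(f)$ is the pushout of $\iota\otimes X$ along $f$. It has a canonical graded retraction, and its cokernel is $\Sigma X$. All dg functors preserve shifts and cones.

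We use two standard facts.

**(G1)** A map $j$ is graded-split if and only if $\operatorname{Hom}(j,T)$ is surjective for every $T$. Hence graded-split maps are closed under retracts and countable composition.

**(G2)** Let $j\colon Y\to E$ have a graded retraction $r$ and cokernel $q\colon E\to P$. Then $E\cong\operatorname{Cone}(g)$ under $Y$ for a map $g\colon\Sigma^{-1}P\to Y$. The map $g$ is natural for morphisms commuting with both $j$ and $r$. For $Y\to\operatorname{Cone}(f)$ with its canonical retraction, $g=f$.

To see (G2), write $1-jr=sq$ for a unique $s\in\operatorname{Hom}(P,E)_0$. Then $j,r,s,q$ exhibit $E$ as a graded direct sum of $Y$ and $P$. The map $g$ corresponds to the cycle $r\,d(s)$ of degree $-1$.

In particular, a graded-split map with cokernel $P$ is a pushout of $\iota\otimes\Sigma^{-1}P$.

For a class of objects $\mathcal K$, let $\mathcal R(\mathcal K)$ consist of the maps $p$ such that $\operatorname{Hom}(K,p)$ is a surjective quasi-isomorphism for all $K\in\mathcal K$. Equivalently, $p$ has the right lifting property against all $\iota\otimes\Sigma^nK$. Let $\mathcal L(\mathcal K)$ consist of the maps with the left lifting property against $\mathcal R(\mathcal K)$.

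A *$\mathcal K$-cell map* is a countable composite of graded-split maps with cokernels in $\mathcal K$. By (G2), such maps lie in $\mathcal L(\mathcal K)$. We call $P$ a *$\mathcal K$-cell object* if $0\to P$ is a $\mathcal K$-cell map.

**Lemma 2.1.** *Suppose $0\to P$ lies in $\mathcal L(\mathcal K)$. Then so does $u\otimes P$ for every cofibration $u$ of $\mathrm{Ch}(\mathbb Z)$, and so does every graded-split map with cokernel $P$.*

*Proof.* Trivial fibrations of complexes are stable under pullback-cotensor with $u$. Hence so is $\mathcal R(\mathcal K)$. The first assertion follows by adjunction, and the second follows from the first and (G2). ∎

## 3. Transfer without smallness

Let $\mathcal M$ be a dg model category. Write $\mathcal K_c$ for its class of cofibrant objects and $\mathcal K_t$ for its class of trivially cofibrant objects. Thus $\mathcal R(\mathcal K_t)$ is the class of s-fibrations.

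The pushout-product axiom has the following consequences.

- Both classes are closed under tensoring with cofibrant complexes, and $D^n\otimes\mathcal K_c\subseteq\mathcal K_t$.
- Trivial fibrations lie in $\mathcal R(\mathcal K_c)\subseteq\mathcal R(\mathcal K_t)$.
- A graded-split map with (trivially) cofibrant cokernel is a (trivial) cofibration, by (G2).
- If $j\colon K\to K'$ is a trivial cofibration and $K$ is cofibrant, then $\operatorname{Cone}(j)\in\mathcal K_t$. Indeed, $D^1\otimes K\to\operatorname{Cone}(j)$ is a pushout of $j$.

**Lemma 3.1.** *Let $\mathcal K$ be $\mathcal K_c$ or $\mathcal K_t$. Every $X$ receives a map $K\to X$ in $\mathcal R(\mathcal K)$ with $K\in\mathcal K$, functorially in $X$.*

*Proof.* For $\mathcal K_c$, use the trivial fibration $QX\to X$ given by cofibrant replacement.

For $\mathcal K_t$, take the functorial trivial cofibration $j\colon QX\to Z$ with $Z$ fibrant. Consider
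$$\Sigma^{-1}\operatorname{Cone}(j)\longrightarrow QX\longrightarrow X.$$
The source lies in $\mathcal K_t$. For $K\in\mathcal K_t$, the functor $\operatorname{Hom}(K,-)$ takes the first map to a surjection whose kernel is a shift of the acyclic complex $\operatorname{Hom}(K,Z)$. So both maps lie in $\mathcal R(\mathcal K_t)$. ∎

Here functoriality refers only to underlying categories. The factorizations of $\mathcal M$ need not be enriched, or even additive.

**Lemma 3.2.** *A map lies in $\mathcal R(\mathcal K_c)$ if and only if it is a weak equivalence and lies in $\mathcal R(\mathcal K_t)$.*

*Proof.* Given $p\colon X\to Y$, factor $QX\to X\to Y$ as a cofibration $j\colon QX\to Y'$ followed by a trivial fibration. Then $p$ is a weak equivalence if and only if $j$ is. For cofibrant $K$, the map $\operatorname{Hom}(K,p)$ is a quasi-isomorphism if and only if $\operatorname{Hom}(K,j)$ is.

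Suppose $p\in\mathcal R(\mathcal K_c)$. By the Yoneda lemma for the cofibrant objects of $H_0\mathcal M$, the map $j$ is a chain homotopy equivalence. Chain homotopic maps out of a cofibrant object are left homotopic, because tensoring with the cellular chains of an interval gives a cylinder object. So $j$ is invertible in the homotopy category of $\mathcal M$, and hence is a weak equivalence.

Conversely, suppose $p\in\mathcal R(\mathcal K_t)$ is a weak equivalence. Then $\operatorname{Cone}(j)\in\mathcal K_t$, and $\operatorname{Hom}(K,\operatorname{Cone}(j))$ is acyclic for all $K\in\mathcal K_t$. Taking $K=\operatorname{Cone}(j)$ shows that this cone is contractible. Thus $\operatorname{Hom}(K,p)$ is a quasi-isomorphism for every cofibrant $K$.

For surjectivity, note that $\operatorname{Hom}(K,p)_n$ is the map induced by $\operatorname{Hom}(D^n\otimes K,p)$ on $0$-cycles. We have $D^n\otimes K\in\mathcal K_t$, and a surjective quasi-isomorphism is surjective on cycles. ∎

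**Theorem 3.3.** *Let $\mathcal C$ be a dg base and $\mathcal M$ a $\mathcal C$-model category. Let $\mathcal N$ be a complete, cocomplete, tensored and cotensored $\mathcal C$-category, and let $F\colon\mathcal M\rightleftarrows\mathcal N\colon U$ be a $\mathcal C$-adjunction. Assume that $U$ preserves sequential colimits and that*
$$UF\mathcal K_c\subseteq\mathcal K_c,\qquad UF\mathcal K_t\subseteq\mathcal K_t.$$
*Then $\mathcal N$ is a dg model category in which $f$ is a weak equivalence if and only if $Uf$ is one, and a fibration if and only if $Uf$ is an s-fibration. Moreover:*

- *The cofibrant objects are the retracts of $F\mathcal K_c$-cell objects. The trivially cofibrant objects are the retracts of $F\mathcal K_t$-cell objects.*
- *The (trivial) cofibrations are the graded-split maps with (trivially) cofibrant cokernel.*
- *The pushout-product axiom holds for graded-split cofibrations of $\mathcal C$.*

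The proof attaches cells countably many times, as in Quillen's small object argument. No object is assumed small, so convergence needs a different reason. The next lemma supplies it.

Let $\mathcal K$ be $\mathcal K_c$ or $\mathcal K_t$. Let $\mathcal K^\perp$ consist of the objects $T$ with $\operatorname{Hom}(K,T)$ acyclic for all $K\in\mathcal K$.

Given $E_0\in\mathcal N$, define a sequence as follows. Let $q_n\colon K_n\to UE_n$ be the map of Lemma 3.1, and let $g_n\colon FK_n\to E_n$ be its adjoint. Put
$$E_{n+1}=\operatorname{Cone}(g_n),\qquad E_\infty=\operatorname{colim}_nE_n.$$

**Lemma 3.4.** *The object $UE_\infty$ lies in $\mathcal K^\perp$.*

*Proof.* Put $V_n=UE_n$ and $L_n=\operatorname{Cone}(q_n)$. Then $L_n\in\mathcal K^\perp$ and $V_{n+1}=\operatorname{Cone}(Ug_n)$. The map $q_n$ is the unit $K_n\to UFK_n$ followed by $Ug_n$. Hence $V_n\to V_{n+1}$ factors through $L_n$, and we obtain a sequence
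$$V_0\to L_0\to V_1\to L_1\to\cdots.$$

The maps $V_n\to L_n$ and $V_n\to V_{n+1}$ are graded-split. Their cokernels $\Sigma K_n$ and $\Sigma UFK_n$ lie in $\mathcal K$. So both maps induce quasi-isomorphisms on $\operatorname{Hom}(-,T)$ for $T\in\mathcal K^\perp$. By two-out-of-three, so does $L_n\to L_{n+1}$. Its source and target both lie in $\mathcal K^\perp$, so by the Yoneda lemma it is a chain homotopy equivalence.

Now let $T$ be an *arbitrary* object of $\mathcal M$. Since $UE_\infty=\operatorname{colim}V_n$, the complex $\operatorname{Hom}(UE_\infty,T)$ is the limit of the tower of surjections $\operatorname{Hom}(V_n,T)$. The Milnor sequence of this tower of complexes of abelian groups is
$$0\to{\lim}^1 H_1\operatorname{Hom}(V_n,T)\to H_0\operatorname{Hom}(UE_\infty,T)\to\lim H_0\operatorname{Hom}(V_n,T)\to0.$$
The tower $H_*\operatorname{Hom}(V_n,T)$ is interleaved with the tower of isomorphisms $H_*\operatorname{Hom}(L_n,T)$. So the $\lim^1$ term vanishes, and restriction along $L_0\to UE_\infty$ gives an isomorphism
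$$H_0\operatorname{Hom}(UE_\infty,T)\cong H_0\operatorname{Hom}(L_0,T).$$
Since $T$ is arbitrary, $L_0\to UE_\infty$ is a chain homotopy equivalence. Thus $UE_\infty\in\mathcal K^\perp$. ∎

*Proof of Theorem 3.3.* By adjunction, $\mathcal R(F\mathcal K)=U^{-1}\mathcal R(\mathcal K)$.

**Factorization.** Given $f\colon X\to Y$, apply the construction to $E_0=\operatorname{Cone}(f)$. Composing the canonical graded retractions gives compatible graded retractions $E_n\to Y$ for $n\le\infty$.

By (G2), we obtain objects $Z_n=\Sigma^{-1}(E_n/Y)$ and compatible maps $p_n\colon Z_n\to Y$ with
$$p_0=f,\qquad \operatorname{Cone}(p_n)\cong E_n,\qquad Z_\infty=\operatorname{colim}Z_n.$$
Each $Z_n\to Z_{n+1}$ is graded-split with cokernel $F\Sigma^{-1}K_n$. By Lemma 3.4, $\operatorname{Hom}(K,Up_\infty)$ is a quasi-isomorphism for all $K\in\mathcal K$.

To make it surjective, take $K'\to UY$ from Lemma 3.1 and put $K''=D^0\otimes K'$. This object is contractible and lies in $\mathcal K$. The projection $D^0\to S^0$ gives a composite $K''\to K'\to UY$, which is surjective on $\operatorname{Hom}(K,-)$ for $K\in\mathcal K$. Using its adjoint $FK''\to Y$, we obtain
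$$X\longrightarrow Z_\infty\oplus FK''\longrightarrow Y.$$
The second map lies in $\mathcal R(F\mathcal K)$. The first is an $F\mathcal K$-cell map, as one sees by attaching $FK''$ first. All the constructions are functorial.

So $(\mathcal L(F\mathcal K),\mathcal R(F\mathcal K))$ is a weak factorization system, and its left maps are the retracts of $F\mathcal K$-cell maps. By (G1) and Lemma 2.1, they are exactly the graded-split maps whose cokernel $P$ has $0\to P$ in $\mathcal L(F\mathcal K)$.

**Model structure.** Let $\mathcal W$ be the class of maps that $U$ sends to weak equivalences. Lemma 3.2 gives
$$\mathcal R(F\mathcal K_c)=\mathcal R(F\mathcal K_t)\cap\mathcal W.$$
The functor $U$ sends $F\mathcal K_t$-cell maps to $\mathcal K_t$-cell maps, which are trivial cofibrations. Hence $\mathcal L(F\mathcal K_t)\subseteq\mathcal L(F\mathcal K_c)\cap\mathcal W$.

Conversely, factor $f\in\mathcal L(F\mathcal K_c)\cap\mathcal W$ as $pi$ using $\mathcal K_t$. Then $p\in\mathcal W$, so $p\in\mathcal R(F\mathcal K_c)$, and $f$ is a retract of $i$. This establishes the model structure and the descriptions of its cofibrations and cofibrant objects.

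**Pushout products.** Let $j$ be a graded-split cofibration of $\mathcal C$ with cokernel $T$. Let $i$ be a cofibration of $\mathcal N$ with cokernel $P$.

The functor $T\otimes-$ preserves colimits and cones, and $T\otimes FK\cong F(T\otimes K)$. The description by cell objects therefore shows that $T\otimes P$ is cofibrant, and trivially cofibrant if $j$ or $i$ is trivial.

By (G2), the pushout product $j\,\square\,i$ is a pushout of $(\iota\,\square\,\iota)\otimes\Sigma^{-2}(T\otimes P)$. By Lemma 2.1 it is a cofibration, trivial if $j$ or $i$ is.

Cofibrations of $\mathrm{Ch}(\mathbb Z)$ are graded-split, and by (G2) so are their images in $\mathcal C$. Thus $\mathcal N$ is a dg model category. ∎

*Proof of Theorem A.* Limits, colimits, tensors and cotensors in $\mathcal M^{\mathcal A}$ are computed objectwise. The forgetful functor $U\colon\mathcal M^{\mathcal A}\to\prod_{a}\mathcal M$ has the enriched left adjoint
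$$(FK)(b)=\bigoplus_a\mathcal A(a,b)\otimes K_a.$$
Since each $\mathcal A(a,b)$ is cofibrant, $UF$ preserves cofibrant and trivially cofibrant objects. The s-fibrations of the product model category are the objectwise ones. So Theorem 3.3 gives the model structure and (1).

For (2), apply Theorem 3.3 to the identity adjunction of $\mathcal M$. The retracts of $\mathcal K_c$-cell objects are exactly the cofibrant objects of $\mathcal M$. A graded-split map is a cofibration of $\mathcal M$ exactly when its cokernel is cofibrant.

For (3), the hom objects of a $\mathcal C$-Reedy category are
$$\mathcal A(a,b)\cong\coprod_c\overrightarrow{\mathcal A}(c,b)\otimes\overleftarrow{\mathcal A}(a,c).$$
They are cofibrant by [An, Definition 4.1]. A Reedy fibration induces fibrations on matching objects [An, Lemma 4.4], so it is an objectwise fibration and hence an objectwise s-fibration. The two structures have the same weak equivalences, so the identity is a Quillen equivalence. ∎

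When all objects of $\mathcal M$ are cofibrant, $\mathcal M^s$ is an instance of Cole's mixed model structures [Co]. When $\mathcal M$ is a category of complexes with its chain homotopy model structure, Theorem 3.3 gives the relative structures of [CH].

## 4. Finite global dimension suffices

Let $A$ be a split finite-dimensional $k$-algebra with radical $J$. Let $\mathcal M$ be a $k$-linear model category, and let $(\mathcal L,\mathcal R)$ be either of its weak factorization systems. Both classes are closed under composition, retracts and finite direct sums.

For a right $A$-module $G$ and $X\in\mathcal M^A$, define $G\otimes_AX\in\mathcal M$ by the usual coequalizer.

The factorizations of $\mathcal M$ need not be linear, so they cannot simply be applied to an $A$-action. The following lemma gets around this. It is suggested by Auslander's algebra $\operatorname{End}(\bigoplus_l A/J^l)$, which Dlab and Ringel proved to be quasi-hereditary [DR].

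**Lemma 4.1.** *Every map in $\mathcal M^A$ factors functorially as $pi$, where the underlying map of $i$ lies in $\mathcal L$ and that of $p$ lies in $\mathcal R$.*

*Proof.* Let $\mathcal G$ be a skeleton of the category of right modules of the form $P/PJ^l$, with $P$ indecomposable projective and $l\ge0$. It has finitely many objects. A nonzero $G\in\mathcal G$ has simple top and is determined by that top and its Loewy length $\ell(G)$. The quotients $\tau_lG=G/GJ^l$ define endofunctors of $\mathcal G$, with natural surjections $\pi\colon G\to\tau_lG$.

An object $X\in\mathcal M^A$ gives a linear functor $G\mapsto G\otimes_AX$ on $\mathcal G$. Conversely, write $A_A=\bigoplus_sP_s$ with $P_s\in\mathcal G$. A linear functor $Z$ gives the object $\bigoplus_sZ(P_s)$, with an action of $\operatorname{End}(A_A)=A$. The composite of these two constructions recovers $X$. So it suffices to factor maps $f\colon X\to Y$ of linear functors $\mathcal G\to\mathcal M$.

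Call $f$ *$l$-invertible* if $f_G$ is invertible whenever $\ell(G)\le l$. Every $f$ is $0$-invertible. Suppose $f$ is $(l-1)$-invertible. We will factor it as
$$X\to X'\to Y'\to Y,$$
with the first map objectwise in $\mathcal L$, the second $l$-invertible, and the third objectwise in $\mathcal R$. Repeating this finitely many times on the middle map proves the lemma.

**Step 1: morphisms of length at most $l$.** Let $\mathcal G_l$ be the full subcategory on the objects with $\ell(G)\le l$. Write $\bar G=\tau_{l-1}G$. Let $\mathfrak n$ be the ideal of $\mathcal G_l$ consisting of the maps whose image is killed by $J^{l-1}$. These are the maps $u\colon G\to H$ that factor, necessarily uniquely, as $\bar u\pi$ with $\bar u\colon\bar G\to H$.

A map $G\to H$ outside $\mathfrak n$ has image not contained in $HJ$, so it is surjective. Both modules then have the same top and Loewy length $l$, so $G=H$. Since $A$ is split, an endomorphism acts on the top by a scalar. Therefore
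$$\operatorname{Hom}_A(G,H)=\begin{cases}k\cdot1\oplus\mathfrak n(G,G)&\text{if }G=H\text{ and }\ell(G)=l,\\ \mathfrak n(G,H)&\text{otherwise.}\end{cases}\tag{4.1}$$

**Step 2: factorization on $\mathcal G_l$.** For $\ell(G)=l$, factor $f_G=p_Gi_G$ through an object $Z(G)$, with $i_G\in\mathcal L$ and $p_G\in\mathcal R$. For $\ell(G)<l$, put $Z(G)=X(G)$, $i_G=1$ and $p_G=f_G$.

For $u\in\mathfrak n(G,H)$, put
$$t_u=X(\bar u)\,f_{\bar G}^{-1}\,Y(\pi)\colon Y(G)\to X(H).$$
Then
$$t_uf_G=X(u),\qquad f_Ht_u=Y(u),\qquad t_{vu}=X(v)t_u.$$
Define $Z(u)=i_Ht_up_G$, and extend linearly using (4.1) and $Z(1)=1$. When $\ell(G)<l$ the identity lies in $\mathfrak n$, and the two prescriptions agree.

For composable $u,v\in\mathfrak n$ we have, omitting subscripts,
$$Z(v)Z(u)=i\,t_v\,f\,t_u\,p=i\,X(v)\,t_u\,p=Z(vu).$$
So $Z$ is a linear functor on $\mathcal G_l$. The first two identities for $t_u$ show that $i$ and $p$ are natural.

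**Step 3: extension to $\mathcal G$.** Put
$$Y'(H)=Y(H)\times_{Y(\tau_lH)}Z(\tau_lH).$$
The projection $Y'\to Y$ is objectwise in $\mathcal R$. The induced map $g\colon X\to Y'$ restricts to $i$ on $\mathcal G_l$.

For $\ell(G)=l$, let $m_G\colon\operatorname{Hom}_A(\bar G,-)\to\operatorname{Hom}_A(G,-)$ be the inclusion. There is a commutative square from the pushout product $m_G\,\square\,g_G$ to $g$, defined as follows. On $\operatorname{Hom}_A(G,-)\otimes X(G)$ and on $\operatorname{Hom}_A(G,-)\otimes Y'(G)$ it is evaluation. On $\operatorname{Hom}_A(\bar G,-)\otimes Y'(G)$ it is the map $Y'(G)\to Y'(\bar G)\cong X(\bar G)$ followed by evaluation.

Let $X\to X'$ be the resulting pushout of the sum of the maps $m_G\,\square\,g_G$ over all $G$ with $\ell(G)=l$. We get a map $X'\to Y'$.

At $H$, the map $m_G\,\square\,g_G$ is the direct sum of an isomorphism and $W\otimes g_G$, where $W$ is a vector space complement of $\operatorname{Hom}_A(\bar G,H)$ in $\operatorname{Hom}_A(G,H)$. So $X\to X'$ is objectwise in $\mathcal L$.

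For $H\in\mathcal G_l$, (4.1) gives $W=0$ unless $H=G$. If $H=G$, we may take $W=k\cdot1$, and then $g_G$ is attached along the identity of $X(G)$. Hence $X'\to Y'$ is $l$-invertible. Every step is functorial in $f$. ∎

Let $\mathcal R_A$ consist of the maps of $\mathcal M^A$ whose underlying map lies in $\mathcal R$. These are the maps with the right lifting property against $A\otimes_k\mathcal L$. Let $\mathcal L_A$ consist of the maps with the left lifting property against $\mathcal R_A$. For a bimodule $B$, abbreviate $B\otimes_AX$ to $BX$.

**Lemma 4.2.** *Let $B$ be a finite-dimensional $A$-bimodule that is projective as a right module and has finite projective dimension as a bimodule. For every map $f$ in $\mathcal M^A$, the map $Bf$ factors, functorially in $f$, as a map in $\mathcal L_A$ followed by a map in $\mathcal R_A$.*

*Proof.* We induct on the projective dimension, using a pushout in the style of Salce's lemma [Sa].

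Factor $f$ as $X\xrightarrow{i}Z\xrightarrow{p}Y$ by Lemma 4.1. Since $B$ is right projective, the underlying map of $Bp$ is a retract of a finite sum of copies of $p$. So $Bp\in\mathcal R_A$. If $P$ is a finite-dimensional projective bimodule, then $Pi$ is a retract of a finite sum of copies of $A\otimes_ki$. So $Pi\in\mathcal L_A$. This settles the case where $B$ is a projective bimodule.

Otherwise, choose an exact sequence of bimodules
$$0\to\Omega\to P\to B\to0$$
with $P$ finite-dimensional and projective. It splits as a sequence of right modules, so the inductive hypothesis applies to $\Omega$.

Put $N=\operatorname{coker}i$ and $T=BX\sqcup_{PX}PZ$. Then $Bi$ factors as $BX\to T\to BZ$, with first map in $\mathcal L_A$. The map $\Omega Z\to PZ\to T$ vanishes on $\Omega X$, so it induces a map $\Omega N\to T$ in $\mathcal M^A$.

The right-module splitting identifies the underlying object of $T$ with $BZ\oplus\Omega N$. Under this identification, $\Omega N\to T$ is the inclusion and $T\to BZ$ is the projection.

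Apply the inductive hypothesis to $N\to0$. It gives $\Omega N\to E$ in $\mathcal L_A$ with $E\to0$ in $\mathcal R_A$. Put $T'=T\sqcup_{\Omega N}E$, and extend $T\to BZ$ by zero on $E$.

Then $T\to T'$ lies in $\mathcal L_A$. The underlying map of $T'\to BZ$ is the projection $BZ\oplus E\to BZ$, which lies in $\mathcal R$. So $BX\to T'\to BY$ is the required factorization. ∎

*Proof of (1)⇒(2) in Theorem B.* Since $A$ is split, its simple bimodules are the spaces $\operatorname{Hom}_k(S,S')$ for simple left modules $S,S'$. The standard isomorphism
$$\operatorname{Ext}^n_{A\otimes A^{op}}(A,\operatorname{Hom}_k(S,S'))\cong\operatorname{Ext}^n_A(S,S')$$
shows that the projective dimension of the bimodule $A$ equals the global dimension of $A$ (compare [Ha]).

Lemma 4.2 with $B=A$ now shows that $(\mathcal L_A,\mathcal R_A)$ is a weak factorization system with functorial factorizations. The right adjoint $\operatorname{Hom}_k(A,-)$ of the forgetful functor sends $\mathcal R$ into $\mathcal R_A$. So the underlying maps of $\mathcal L_A$ lie in $\mathcal L$.

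In particular, maps with the left lifting property against objectwise fibrations are weak equivalences. The retract argument from Theorem 3.3 gives the projective model structure. Applying this to $A^{op}$ and $\mathcal M^{op}$ gives the injective one. ∎

If $\mathcal M$ is a $\mathrm{Ch}(k)$-model category, then so are both structures, because tensors and cotensors are computed on underlying objects.

**Example 4.3.** Consider the following well-known algebra. Its quiver has arrows $a,c\colon1\to2$ and $b\colon2\to1$. Its relations, with paths written left to right, are $ab=0=bc$. It has basis
$$e_1,\ e_2,\ a,\ b,\ c,\ ba,\ cb,\ cba.$$
For right modules, $\operatorname{rad}(e_1A)\cong S_2\oplus e_2A$ and $\operatorname{rad}(e_2A)\cong e_1A/cA$, where $cA\cong e_2A$. So the global dimension is $3$, and Theorem B applies.

Both $e_1Ae_1$ and $e_2Ae_2$ are isomorphic to $k[x]/(x^2)$. Hence no nonzero finitely generated projective module has a semisimple endomorphism ring, and $A$ is not quasi-hereditary. An object of least degree in a linear Reedy category has endomorphism ring $k$, so $A$ is not Morita equivalent to such a category.

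## 5. Finite global dimension is necessary

Let $A$ be any finite-dimensional $k$-algebra, and put $\Lambda=A^{op}$. For a left $A$-module $N$, regard $N\otimes_kA$ as a bimodule, with the left action on $N$ and the right action on $A$.

**Lemma 5.1.** *Suppose the bimodule $A$ is a retract of a bimodule $B$. Suppose $B$ has a continuous, exhaustive, well-ordered filtration with $B^0=0$ and quotients $B^{\alpha+1}/B^\alpha\cong N_\alpha\otimes_kA$. Then $A$ has finite global dimension.*

*Proof.* Call a bimodule *good* if it has a finite filtration with quotients of the form $N\otimes_kA$. We show by induction that every finite subset $S\subseteq B^\alpha$ lies in a good sub-bimodule of $B^\alpha$. Only successor steps need proof.

Given $S\subseteq B^{\alpha+1}$, choose a finite-dimensional submodule $N'\subseteq N_\alpha$ such that $N'\otimes A$ contains the image of $S$. Let $D$ be the sub-bimodule generated by $S$ and lifts of a basis of $N'$. It is finite-dimensional and maps onto $N'\otimes A$. By induction, $D\cap B^\alpha$ lies in a good $B''\subseteq B^\alpha$. Then $(D+B'')/B''\cong N'\otimes A$, so $D+B''$ is good.

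Thus $A$ is a retract of a good bimodule, with filtration $0=B_0\subseteq\dots\subseteq B_n$. We finish with the ghost lemma (see [Ch]), whose proof we recall.

The $B_s$ are free right modules. So the functors $\Phi_s=B_s\otimes_A-$ are exact, and on the derived category $D(A)$ they fit into natural triangles
$$\Phi_{s-1}\to\Phi_s\to N'_s\otimes_k-\to\Sigma\Phi_{s-1}.$$
The third functor factors through $D(k)$. It therefore kills every shift $\xi$ of an $\operatorname{Ext}^1$ class between modules.

Hence $\Phi_s(\xi)$ factors through the map $\Phi_{s-1}\to\Phi_s$ at the target of $\xi$. By naturality, $\Phi_{s-1}(\zeta)=0$ implies $\Phi_s(\zeta\xi)=0$. Inductively, $\Phi_s$ kills every Yoneda product of $s$ classes in $\operatorname{Ext}^1$.

Every class in $\operatorname{Ext}_A^n$ is a product of $n$ such classes, and the identity functor is a retract of $\Phi_n$. So $\operatorname{Ext}^n_A=0$. ∎

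### The target category

Let $\Pi$ be the partially ordered class with elements $q_\alpha$ and $c_\alpha$ for every ordinal $\alpha$. Its strict relations are
$$q_\beta<q_\alpha,\qquad q_\beta<c_\alpha\qquad(\beta<\alpha).$$
Define a linear category $\mathcal D$ with the same objects by
$$\mathcal D(x,y)=\begin{cases}\Lambda&\text{if }x<y\text{ or }x=y=c_\alpha,\\ k\cdot1&\text{if }x=y=q_\alpha,\\ 0&\text{otherwise.}\end{cases}$$
Composition is multiplication in $\Lambda$. The element $1\in\Lambda$ gives a functor $\Pi\to\mathcal D$.

A functor $T$ on $\Pi$ or $\mathcal D$ is *constant beyond $\gamma$* if the map $T(q_\beta)\to T(y)$ coming from $\Pi$ is invertible whenever $\beta\ge\gamma$ and $q_\beta<y$. It is *eventually constant* if this holds for some $\gamma$. Write $T_\infty$ for the eventual value of $T(q_\beta)$.

Let $\mathcal B$ be the category of eventually constant functors from $\Pi$ to vector spaces. Let $\mathcal E$ be the category of eventually constant linear functors from $\mathcal D$ to vector spaces.

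If $T\in\mathcal E$ is constant beyond $\gamma$, the maps $q_\beta\to q_\alpha$ with $\gamma\le\beta<\alpha$ make $T_\infty$ a $\Lambda$-module. There are natural isomorphisms of $\Lambda$-modules
$$T(c_\alpha)\cong T_\infty\qquad(\alpha\ge\gamma+2).\tag{5.1}$$

Functors constant beyond $\gamma$, and transformations between them, are determined by their restrictions to indices at most $\gamma+1$. So they can be coded by sets, and $\mathcal B$ and $\mathcal E$ are locally small. Any set of objects is constant beyond a common ordinal. Hence both categories are complete and cocomplete abelian categories, with pointwise limits and colimits.

Restriction $U\colon\mathcal E\to\mathcal B$ preserves limits and colimits. It has a left adjoint $F$, given by left Kan extension. Writing $V_{<\alpha}=\operatorname{colim}_{\beta<\alpha}V(q_\beta)$, we have
$$(FV)(c_\alpha)=\Lambda\otimes V(c_\alpha),\qquad (FV)(q_\alpha)=V(q_\alpha)\sqcup_{V_{<\alpha}}(\Lambda\otimes V_{<\alpha}).\tag{5.2}$$
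If $V$ is constant beyond $\gamma$, then $FV$ is constant beyond $\gamma+1$, and $(FV)_\infty=\Lambda\otimes V_\infty$.

Give $\mathrm{Ch}(\mathcal B)$ the model structure of [CH, §3]. Its weak equivalences are the chain homotopy equivalences, and its cofibrations and fibrations are the degreewise split monomorphisms and epimorphisms. This is a $\mathrm{Ch}(k)$-model structure. Indeed, a pushout product of degreewise split monomorphisms is degreewise split. Its cokernel is the tensor product of the two cokernels, which is contractible if either factor is.

All objects of $\mathrm{Ch}(\mathcal B)$ are cofibrant, and the trivially cofibrant ones are the contractible ones. So Theorem 3.3 makes
$$\mathcal M_A=\mathrm{Ch}(\mathcal E)$$
a $\mathrm{Ch}(k)$-model category. It is a relative model structure in the sense of [CH].

We need two consequences of Theorem 3.3. Each $FV$, placed in degree $0$, is cofibrant. Each term of a cofibrant complex is a retract of some $FV$.

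### The obstruction

For $T\in\mathcal E$, let $T^\alpha\subseteq T_\infty$ be the $\Lambda$-submodule generated by the images of the $T(q_\beta)$ with $\beta<\alpha$. This filtration is continuous and exhaustive, and $T^0=0$. Let $N_\alpha(T)$ be the image of $T(q_\alpha)$ in $T^{\alpha+1}/T^\alpha$. These constructions are linear functors of $T$.

**Lemma 5.2.** *If $T$ is a retract of some $FV$, the natural map $\Lambda\otimes_kN_\alpha(T)\to T^{\alpha+1}/T^\alpha$ is an isomorphism.*

*Proof.* By naturality, we may assume $T=FV$. Let $V^\alpha$ be the image of $V_{<\alpha}$ in $V_\infty$. By (5.2), the image of $T(q_\alpha)$ in $\Lambda\otimes V_\infty$ is
$$1\otimes V^{\alpha+1}+\Lambda\otimes V^\alpha.$$
So $T^\alpha=\Lambda\otimes V^\alpha$ and $N_\alpha(T)=1\otimes(V^{\alpha+1}/V^\alpha)$. ∎

Let $X\in\mathcal E$ have value $A$ everywhere, with the morphisms of $\mathcal D$ acting by right multiplication. Place it in degree $0$. Left multiplication makes it an object of $(\mathcal M_A)^A$.

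Let $X_\alpha\subseteq X$ be the subobject supported at the maximal element $c_\alpha$. Its underlying object is $FV$, where $V$ is $k$ at $c_\alpha$ and zero elsewhere. So its underlying object is cofibrant.

**Proposition 5.3.** *Suppose $Q\to X$ is a map in $(\mathcal M_A)^A$, the underlying object of $Q$ is cofibrant, and every inclusion $X_\alpha\to X$ lifts to $Q$. Then $A$ has finite global dimension.*

*Proof.* Let $T$ be the degree $0$ term of $Q$. It is a retract of some $FV$, and $A$ acts on it by endomorphisms in $\mathcal E$. By Lemma 5.2 and naturality, the bimodule $T_\infty$ has a continuous filtration with quotients $N_\alpha(T)\otimes_kA$.

Evaluating the lift of $X_\alpha$ at $c_\alpha$ makes the bimodule $A$ a retract of $T(c_\alpha)$. For large $\alpha$, this bimodule is $T_\infty$ by (5.1). Now apply Lemma 5.1. ∎

*End of the proof of Theorem B.* Clearly (2) implies (3) and (4). It remains to prove the last assertion, which shows that each of (3) and (4) implies (1).

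Let $A$ have infinite global dimension, and put
$$\mathcal M=\mathcal M_A\times(\mathcal M_{A^{op}})^{op}.$$
This is a $\mathrm{Ch}(k)$-model category.

Suppose $\mathcal M^A$ had the injective structure. Choose a trivial fibration onto $(X,0)$ with cofibrant source. Each $(X_\alpha,0)$ is cofibrant, so its inclusion lifts. Projecting to the first factor contradicts Proposition 5.3.

A projective structure on $\mathcal M^A$ is an injective structure on $(\mathcal M^{op})^{A^{op}}$. The algebra $A^{op}$ also has infinite global dimension, so the same argument in the second factor excludes it. ∎

## 6. Proof of Theorem C

Sufficiency is classical [Ho, Theorem 5.1.3]. By duality, it suffices to prove necessity in the injective case. We repeat the construction of Section 5 with sets in place of vector spaces.

**The target.** Let $\mathcal D$ have objects $(x,a)\in\Pi\times\operatorname{ob}\mathcal I$. The morphisms $(x,a)\to(y,b)$ are $\mathcal I(b,a)$ if $x<y$ or $x=y=c_\alpha$. If $x=y=q_\alpha$ there are only identities, and there are no other morphisms.

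Let $\mathcal E$ and $\mathcal B$ be the categories of eventually constant set-valued functors on $\mathcal D$ and on $\Pi\times\operatorname{ob}\mathcal I$. They are locally small, complete and cocomplete as before. For $T\in\mathcal E$, the eventual value $T_\infty$ is a presheaf on $\mathcal I$, and (5.1) holds.

The left adjoint $F$ of restriction $U$ is given by (5.2), with $\Lambda\otimes V$ replaced by the free presheaf $\coprod_a\mathcal I(-,a)\times V(a)$.

Make $\mathcal E$ a model category as follows. All maps are weak equivalences. A map $p$ is a fibration if $Up$ has a section, or equivalently if $p$ has the right lifting property against all $\emptyset\to FV$. The cofibrations are the retracts of the maps $Y\to Y\sqcup FV$. A map $Y\to Z$ factors functorially through $Y\sqcup FUZ$. The cofibrant objects are the retracts of the objects $FV$.

**Heights.** For an element $t$ of $T_\infty$, let $h(t)$ be the least $\alpha$ such that $t$ lies in the subpresheaf generated by the image of $T(q_\alpha,-)$. Call $t$ a *generator* if it lies in that image itself for $\alpha=h(t)$.

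Maps in $\mathcal E$ do not raise heights, and neither do the presheaf operations $\sigma^*$. If a map in $\mathcal E$ preserves the height of a generator, it sends that generator to a generator.

For cofibrant $T$, we claim:

$(\dagger)$ Every element of $T_\infty$ is uniquely of the form $\sigma^*g$, with $g$ a generator and $\sigma$ a morphism of $\mathcal I$. Moreover, $h(\sigma^*g)=h(g)$.

An expression with equal heights exists by the definitions. For $T=FV$, formula (5.2) shows that the generators are exactly the free generators $(1,v)$ with $v\in V_\infty$. This gives uniqueness. The inclusion of a retract preserves heights, hence generators, so uniqueness passes to retracts.

**The degree function.** Suppose $\mathcal E^{\mathcal I}$ has the injective structure. Let $X(a)$ be constant at the presheaf $\mathcal I(-,a)$. The subdiagram $X_\alpha$ supported at $c_\alpha$ is objectwise cofibrant, so it lifts to a cofibrant replacement $Q\to X$.

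Put $B(a)=Q(a)_\infty$. Taking $\alpha$ large gives maps of presheaves, natural in $a$,
$$\mathcal I(-,a)\xrightarrow{s}B(a)\xrightarrow{r}\mathcal I(-,a),\qquad rs=1.$$
By $(\dagger)$, write $s(1_a)=\sigma_a^*g_a$, where $\sigma_a\colon a\to a'$ and $g_a\in B(a)(a')$ is a generator. Put $\rho_a=r(g_a)\colon a'\to a$, so that $\rho_a\sigma_a=1$. Define $\deg a=h(g_a)$.

For $u\colon a\to b$, naturality gives
$$\sigma_a^*\bigl(B(u)g_a\bigr)=(\sigma_bu)^*g_b.$$
Therefore $\deg b\le h(B(u)g_a)\le\deg a$.

If the degrees are equal, then $B(u)g_a$ is a generator. So $(\dagger)$ gives $B(u)g_a=g_b$ and $\sigma_a=\sigma_bu$. Applying $r$ gives $u\rho_a=\rho_b$. It follows that $u=\rho_b\sigma_a$ and that $u$ is invertible, with inverse $\rho_a\sigma_b$. If also $a=b$, then $u=1$.

Hence in a skeleton of $\mathcal I$ every nonidentity map lowers degree. ∎
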